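# Integrable vertices for the AKNS system on star graphs: classification and reduction to inverse scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caudrelier showed that, for two half-lines joined by the transparent vertex, Fokas's unified transform reduces to inverse scattering on the line. We prove such a reduction for every linearizable problem on any number of half-lines, with no spectral assumptions. We then classify the linearizable vertices, allowing nonlinear and dynamical conditions. An irreducible vertex is linearizable if and only if it has infinitely many local conservation laws. It is then a purely reflecting end or a purely transmitting defect, determined by one rational function. For the cubic NLS equation on a metric graph with self-adjoint conditions, mass and energy are the only local conservation laws unless the graph is a line, half-line, interval or circle with transparent interior vertices.

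## 1. Introduction

On each of $N$ half-lines $x\ge0$ consider the AKNS system
$$iq_t+q_{xx}=2q^2r,\qquad -ir_t+r_{xx}=2qr^2. \tag{1}$$
It is the compatibility condition of $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where
$$U=-ik\sigma_3+w,\quad w=\begin{pmatrix}0&q\\ r&0\end{pmatrix},\quad V=\begin{pmatrix}-2ik^2-iqr&2kq+iq_x\\ 2kr-ir_x&2ik^2+iqr\end{pmatrix}.$$
Let $\mathbf V=\operatorname{diag}(V_1,\dots,V_N)$, evaluated at $x=0$. A problem is called linearizable when a generically invertible matrix $K$ satisfies
$$K_t=\mathbf V(k)K-K\mathbf V(-k). \tag{2}$$

**Previous results.**

* Caudrelier [1, Theorem 2.3], building on [2], reduced the unified transform to inverse scattering for the transparent vertex with $N=2$. He assumes that the boundary values decay in time and that the spectral functions have no zeros.
* For $N=1$, integrable boundaries go back to Sklyanin and Habibullin [3, 4]; see [5] for the unified transform. Inverse scattering for NLS with time-dependent $K$ was developed in [6, 7, 8].
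* For $N=2$, frozen Bäcklund transformations give integrable "jump defects" [9, 10], whose multisoliton solutions were constructed in [11]. The conclusion of [10] raises the question of integrable defects that also reflect.
* For $N\ge3$, Sobirov et al. [12] found infinitely many constants of motion for special solutions, obtained by rescaling one solution on the line. Corrigan and Zambon [13] studied purely transmitting junctions through conservation of energy and momentum.
* In quantum field theory, factorized scattering is known to obstruct simultaneous reflection and transmission [14, 15].

**New results.** Theorem 1 extends the reduction of [1] to all solutions satisfying (2), including general Schwartz solutions with a jump defect. Theorems 2 and 3 determine which vertices are linearizable. They also show, without assuming any Lax structure at the vertex, that all other irreducible vertices have only finitely many local conservation laws. To my knowledge no such classification was known.

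Testing conservation laws on resonant waves is an idea of Zakharov and Schulman [16]. We combine it with Zakharov–Shabat dressing and the Gel'fand–Dikii symbolic calculus. The circle in Theorem 1 follows Zhou [17] and Bilman–Miller [18].

## 2. Statements

### 2.1 Reduction to inverse scattering

Put $\theta=kx+2k^2t$. Write $K_{jl}$ for the $2\times2$ blocks of $K$, and $X^{(1)},X^{(2)}$ for the columns of a matrix $X$. Let $\mu_je^{-i\theta\sigma_3}$ be the Jost solution on edge $j$, with $\mu_j\to I$ as $x\to\infty$. The matrix $\chi_j(k)=\mu_j(0,0,k)$ depends only on the initial data.

**Theorem 1.** *Let $(q_j,r_j)_{j\le N}$ solve (1) and be smooth in $t\in[0,T]$ with values in the Schwartz class of the half-line. Suppose (2) holds with $K(t,k)$ polynomial in $k$ and $\det K(0,\cdot)\not\equiv0$. Fix $j$. For edges $l,l'$ put*
$$\varphi=K_{jl}(0,k)\chi_l^{(1)}(-k),\qquad a=\det(\varphi,\chi_j^{(2)})\qquad(\operatorname{Im}k\ge0),$$
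$$\tilde\varphi=K_{jl'}(0,k)\chi_{l'}^{(2)}(-k),\qquad \tilde a=\det(\chi_j^{(1)},\tilde\varphi)\qquad(\operatorname{Im}k\le0).$$
*One can choose $l,l'$ so that $a$ and $\tilde a$ are asymptotic to nonzero multiples of integer powers of $k$. Take $R$ so that they have no zeros in $|k|\ge R$, and set*
$$C(k)=\begin{cases}(\varphi/a,\ \chi_j^{(2)}),&|k|>R,\ \operatorname{Im}k>0,\\ (\chi_j^{(1)},\ \tilde\varphi/\tilde a),&|k|>R,\ \operatorname{Im}k<0,\\ I,&|k|<R.\end{cases}$$
*For each $(x,t)$ there is exactly one matrix $\mathcal M(k)$, analytic in each region and continuous up to its boundary, such that $\mathcal M\to I$ at infinity and $\mathcal Me^{-i\theta\sigma_3}C^{-1}$ has no jumps. Moreover*
$$w_j(x,t)=i\lim_{k\to\infty}k[\sigma_3,\mathcal M].$$

This Riemann–Hilbert problem involves only data at $t=0$. Eigenvalues of any multiplicity and spectral singularities are allowed. On the real rays the jump has the usual full-line form
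$$\mathcal M_-=\mathcal M_+e^{-i\theta\sigma_3}\begin{pmatrix}1&-\varrho\\ \tilde\varrho&1-\varrho\tilde\varrho\end{pmatrix}e^{i\theta\sigma_3},$$
where $\varphi/a=\chi_j^{(1)}-\tilde\varrho\chi_j^{(2)}$ and $\tilde\varphi/\tilde a=\chi_j^{(2)}-\varrho\chi_j^{(1)}$.

For $|k|>R$, the matrix $\mathcal M$ and Fokas's matrix have determinant one and share a Jost column. They therefore differ by a unitriangular factor. For the transparent vertex, $K_{12}=K_{21}=\sigma_3$, and $\varphi,\tilde\varphi$ are, up to sign, the left Jost solutions of the line problem at the origin. If $a,\tilde a$ have no zeros, the circle can be omitted, and we recover the reduction in [1].

A jump defect with defect matrix $\mathcal L$ corresponds to $K_{12}=\mathcal L\sigma_3$ and $K_{21}(k)=\operatorname{adj}K_{12}(-k)$.

### 2.2 Vertices

Now let $q,r\in\mathbb C^N$, $z=(q,q_x)$ and $\tilde z=(r,r_x)$. Let $\mathcal A$ be the algebra of formal power series in the components of $D_t^nz$ and $D_t^n\tilde z$, $n\ge0$, whose homogeneous parts are polynomials. By (1), it contains every differential polynomial in the fields. Give the $z$-variables charge $+1$ and the $\tilde z$-variables charge $-1$.

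A **vertex** is a system of conditions at $x=0$,
$$E:=P(iD_t)z-\mathcal N=0,\qquad \tilde E:=\tilde P(-iD_t)\tilde z-\tilde{\mathcal N}=0,$$
where $P=(A,B)$ and $\tilde P=(\tilde A,\tilde B)$ are $N\times2N$ matrix polynomials. We require:

* **(V1)** $\mathcal N,\tilde{\mathcal N}\in\mathcal A^N$ have charges $+1,-1$ and contain only terms of degree at least 3.
* **(V2)** $L(p)=A(p^2)+ipB(p^2)$ and $\tilde L(p)=\tilde A(p^2)-ip\tilde B(p^2)$ are invertible for generic $p$.
* **(V3)** $P(\omega)$ and $\tilde P(\omega)$ have rank $N$ for all $\omega\in\mathbb C$.

Condition (V3) excludes redundancies such as replacing an equation by its time derivative. The class contains all self-adjoint conditions, and the jump defects that are analytic at zero field. Let $\mathcal I$ be the ideal generated by all $D_t^nE$ and $D_t^n\tilde E$, closed in the degree filtration. We identify vertices having the same $\mathcal I$.

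The **scattering matrices** are $S(p)=-L(p)^{-1}L(-p)$ and $\tilde S(p)=-\tilde L(p)^{-1}\tilde L(-p)$. Note that $S(p)S(-p)=I$. A vertex is **irreducible** if no proper nonzero coordinate subspace is invariant under all $S(p)$. It is **paired** if $\tilde S=S^{-T}$ and there is an involution $\pi$ of the edges with $S_{lj}\not\equiv0$ exactly when $j=\pi(l)$. The irreducible paired possibilities are
$$N=1,\ \ S(p)S(-p)=1;\qquad\quad N=2,\ \ S(p)=\begin{pmatrix}0&1/\tau(-p)\\ \tau(p)&0\end{pmatrix}, \tag{3}$$
with $S$ and $\tau\not\equiv0$ rational.

A vertex is **linearizable** if (2) holds modulo $\mathcal I$ for some matrix $K$ over $\mathcal A[k]$ whose field-independent part $K^0$ has $\det K^0\not\equiv0$. Unlike in [1], $K$ may depend on the fields.

A **local conservation law** consists of differential polynomials $\rho_j,J_j$ in $(q_j,r_j)$, with constant coefficients and no constant term, and an element $b\in\mathcal A$, such that
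$$D_t\rho_j+D_xJ_j=0,\qquad \sum_jJ_j+D_tb\in\mathcal I. \tag{4}$$
This expresses conservation of $\sum_j\int_0^\infty\rho_j\,dx+b$. If the part of $\rho_j$ bilinear in $q_j$ and $r_j$ is $\sum c_{mn}\partial_x^mq_j\,\partial_x^nr_j$, its **symbol** is $m_j(p)=\sum c_{mn}(ip)^m(-ip)^n$.

Let $\mathcal C$ be the space of matrices $M=\operatorname{diag}(m_j)$ arising from conservation laws. By Lemma 4 below, $\mathcal C$ is the space of conserved densities modulo total $x$-derivatives.

**Theorem 2.**

(a) *Every $S$ in (3) is the scattering matrix of exactly one linearizable vertex. It is a Darboux transformation frozen at $x=0$, and we call it a Darboux vertex.*

(b) *A vertex is linearizable if and only if it is a direct sum of Darboux vertices on disjoint sets of edges.*

(c) *An irreducible vertex is linearizable if and only if $\dim\mathcal C=\infty$.*

(d) *An irreducible vertex with $\dim\mathcal C\ge4$ is paired. Thus $\dim\mathcal C\le3$ for every irreducible vertex with $N\ge3$, and for every irreducible vertex with $N=2$ and nonzero reflection.*

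**Theorem 3.**

(a) *A vertex with constant $P,\tilde P$ and $\mathcal N=\tilde{\mathcal N}=0$ is linearizable if and only if it is a direct sum of Robin ends (Dirichlet included),*
$$\lambda_0q_j+\lambda_1q_{j,x}=\lambda_0r_j+\lambda_1r_{j,x}=0,$$
*and transparent joins,*
$$(q_l,q_{l,x})=c\,(q_j,-q_{j,x}),\qquad (r_l,r_{l,x})=c^{-1}(r_j,-r_{j,x}).$$

(b) *Consider $i\psi_t+\psi_{xx}=2g_e|\psi|^2\psi$, with $g_e\in\mathbb R\setminus\{0\}$, on a connected metric graph with finitely many edges $e$. Impose irreducible self-adjoint conditions at each vertex. If every vertex is a Robin end, or a transparent join with $|c|=1$ and equal couplings, there are infinitely many local conservation laws. Otherwise every local conservation law is a combination of mass and energy, modulo total derivatives.*

In (b), condition (4) is required at every vertex. Irreducibility is no restriction there, since a reducible self-adjoint vertex splits into several vertices. In particular, mass and energy are the only local conservation laws for NLS with a nonzero $\delta$ potential, and on Kirchhoff or weighted Kirchhoff stars with $N\ge3$. So the higher conservation laws of [12] do not extend to local conservation laws for general data.

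**Scope.** Theorem 1 represents a given solution and is not an existence theorem. Theorem 2 classifies nonlinear conditions as formal series at zero field. I do not know whether 4 can be lowered to 3 in Theorem 2(d).

## 3. Proof of Theorem 1

We use these standard facts about Schwartz potentials (see [5, 19]). The columns $\mu_j^{(1)}$ and $\mu_j^{(2)}$ are analytic in the lower and upper half-planes respectively, and continuous up to $\mathbb R$. In the closed half-planes they have complete asymptotic expansions in $1/k$, locally uniformly in $(x,t)$. These form a formal series $\hat\mu_j=I+O(1/k)$ of determinant one, and $\hat\mu_je^{-i\theta\sigma_3}$ formally solves both Lax equations.

Consider the formal Laurent series
$$\Delta_{jl}=\hat\mu_j(0,t,k)^{-1}K_{jl}(t,k)\hat\mu_l(0,t,-k).$$
By (2), $\partial_t\Delta_{jl}=-2ik^2[\sigma_3,\Delta_{jl}]$. Comparing the highest powers of $k$ shows that the off-diagonal entries vanish. Hence $\Delta_{jl}=\operatorname{diag}(\delta_{jl},\tilde\delta_{jl})$, independent of $t$.

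Since $\det K=\det(\delta_{jl})\det(\tilde\delta_{jl})$, there are $l,l'$ with $\delta_{jl}\neq0$ and $\tilde\delta_{jl'}\ne0$. These series are the asymptotic expansions of $a$ and $\tilde a$, which proves the first assertion.

Let $\Phi_j$ be the solution of the Lax pair with $\Phi_j(0,0,k)=I$. It is entire in $k$. Set $\mathcal M=\Phi_jCe^{i\theta\sigma_3}$. This matrix has the required analyticity and jumps, and $\det\mathcal M=1$.

In the upper region, $\mathcal M^{(2)}=\mu_j^{(2)}$. By (2),
$$\Phi_j(0,t,k)K_{jl}(0,k)=K_{jl}(t,k)\Phi_l(0,t,-k).$$
Therefore
$$\mathcal M^{(1)}(0,t,k)=K_{jl}(t,k)\mu_l^{(1)}(0,t,-k)/a(k)\sim\hat\mu_j^{(1)}(0,t,k).$$

The column $\mathcal M^{(1)}$ solves $y_x=(\operatorname{diag}(0,2ik)+w_j)y$. For $\operatorname{Im}k\ge0$ the forward propagator of this equation is bounded by $\exp\int_0^\infty|w_j|\,dx$. The truncation of $\hat\mu_j^{(1)}$ at order $k^{-n}$ solves it with error $O(k^{-n})$. Duhamel's formula then gives $\mathcal M^{(1)}\sim\hat\mu_j^{(1)}$ for every $x\ge0$. The lower region is symmetric.

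Thus $\mathcal M\sim\hat\mu_j$, which gives the normalization and the reconstruction formula. If $\mathcal M'$ is another solution, then $\mathcal M'\mathcal M^{-1}$ is entire and tends to $I$, so $\mathcal M'=\mathcal M$. ∎

## 4. Symbols and test solutions

**Lemma 4.** *A conserved density on one edge with zero symbol is a total $x$-derivative.*

*Proof.* Suppose not. Components of different charge are separately conserved, so assume $\rho$ has a single charge. After subtracting total derivatives, we may assume that its lowest-degree part is not a total derivative. Say this part has $m$ factors of type $q$ and $n$ of type $r$.

Polarize it and insert exponentials $e^{i\kappa_ix}$ and $e^{-i\lambda_ix}$. The resulting polynomial $\hat\rho(\kappa,\lambda)$ is not divisible by $\sum\kappa_i-\sum\lambda_i$. The lowest-degree part of the conservation law says that $(\sum\kappa_i^2-\sum\lambda_i^2)\hat\rho$ is divisible by it. So $\sum\kappa_i^2=\sum\lambda_i^2$ whenever $\sum\kappa_i=\sum\lambda_i$. This forces $m,n\le1$.

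The case $(1,1)$ is excluded because the symbol is zero. In the cases $(1,0)$ and $(0,1)$, the polynomial $\rho(q,r,0,0,\dots)$ has a nonzero linear term. On the solution $q=q_0e^{-2iq_0r_0t}$, $r=r_0e^{2iq_0r_0t}$, the density must be constant. But it equals $\rho(q_0,r_0,0,\dots)e^{\mp2iq_0r_0t}$, a contradiction. ∎

Adding a total derivative to $\rho_j$ preserves (4), after adjusting $J_j$ and $b$.

From now on, wave numbers $p$ avoid $0$ and the finitely many points where $L(\pm p)$ or $\tilde L(\pm p)$ is singular. A **mode** of type $\eta=\pm1$ is a function
$$\sum_{s=\pm}\gamma^se^{i\eta(spx-p^2t)},\qquad\gamma^\pm\in\mathbb C^N,$$
with $\gamma^+=S(p)\gamma^-$ if $\eta=1$, and $\gamma^+=\tilde S(p)\gamma^-$ if $\eta=-1$. Modes of types $1$ and $-1$ solve the linearized problem for $q$ and $r$ respectively.

Take modes indexed by $a=1,\dots,n$, with distinct $p_a^2$. We work over the ring
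$$\mathcal R=\mathbb C[\varepsilon_1,\dots,\varepsilon_n]/(\varepsilon_1^2,\dots,\varepsilon_n^2),$$
with maximal ideal $\mathfrak m$. Every element of $\mathcal A$ can be evaluated on $\mathfrak m$-valued solutions. The **top coefficient** means the coefficient of $\varepsilon_1\cdots\varepsilon_n$.

Put $k_{as}=-sp_a/2$ and $c_{asj}=\eta_a\varepsilon_a\gamma_{aj}^s/(2i)$. Define $G_j(x,t,k)$ by
$$G_j^{(2)}=\binom01+\sum_{\eta_a=1,\ s}\frac{c_{asj}e^{-2i\theta(k_{as})}}{k-k_{as}}G_j^{(1)}(k_{as}),$$
$$G_j^{(1)}=\binom10+\sum_{\eta_a=-1,\ s}\frac{c_{asj}e^{2i\theta(k_{as})}}{k-k_{as}}G_j^{(2)}(k_{as}).$$
Iteration solves this system in finitely many steps. Near $k_{as}$, the matrix $\Psi_j=G_je^{-i\theta\sigma_3}$ has the form
$$\Psi_j=(\text{holomorphic})\Big(I+\frac{c_{asj}\,\mathsf e_a}{k-k_{as}}\Big), \tag{5}$$
where $\mathsf e_a$ is the matrix unit in position $(1,2)$ if $\eta_a=1$ and $(2,1)$ if $\eta_a=-1$.

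The usual dressing argument now applies. By Liouville's theorem, $\det G_j=1$, and $\Psi_{j,x}\Psi_j^{-1}$ and $\Psi_{j,t}\Psi_j^{-1}$ are polynomial in $k$. Expansion at infinity identifies them with $U$ and $V$ for $w_j=i\lim k[\sigma_3,G_j]$. This gives an exact solution of (1), which we call a **test solution**. It need not satisfy the vertex conditions.

The iteration shows the following, where $\kappa_a=s_ap_a$.

* The first-order terms are the given modes, and setting $\varepsilon_a=0$ deletes mode $a$.
* The coefficient of $\prod_{a\in I}\varepsilon_a$ in $q_j$ (respectively $r_j$) vanishes unless $\sum_I\eta_a=1$ (respectively $-1$).
* That coefficient is a sum, over the signs $s_a$, of rational functions of the $\kappa_a$ times $\prod_I\gamma_{aj}^{s_a}e^{i\eta_a(\kappa_ax-p_a^2t)}$.

For types $(1,1,-1)$, put $\xi=\kappa_1+\kappa_2-\kappa_3$ and $\Omega=p_1^2+p_2^2-p_3^2$. By (1), the cubic coefficient of $q$ is
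$$\sum_s\frac{4\,\gamma_1^{s_1}\circ\gamma_2^{s_2}\circ\gamma_3^{s_3}}{\Omega-\xi^2}e^{i(\xi x-\Omega t)},\qquad \Omega-\xi^2=-2(\kappa_1-\kappa_3)(\kappa_2-\kappa_3), \tag{6}$$
where $\circ$ is the componentwise product.

By (V3) and the Smith normal form, there are polynomial matrices $Y,\tilde Y$ such that $\binom PY$ and $\binom{\tilde P}{\tilde Y}$ have polynomial inverses. Put $y=Y(iD_t)z$ and $\tilde y=\tilde Y(-iD_t)\tilde z$. The $t$-derivatives of $y,\tilde y,E,\tilde E$ are formal coordinates on $\mathcal A$. Hence
$$\mathcal A=\mathcal B\oplus\mathcal I, \tag{7}$$
where $\mathcal B$ consists of the series in the $t$-derivatives of $y,\tilde y$.

Let $y_a$ be the value of $y$ or $\tilde y$ on mode $a$ at $x=t=0$. It parametrizes the mode and is arbitrary in $\mathbb C^N$, because the Cauchy data of modes fill $\ker P(p_a^2)$ or $\ker\tilde P(p_a^2)$. Call a multilinear function of the $y_a$ **local** if its coefficients are polynomials in the $p_a^2$.

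**Lemma 5.** *Taking top coefficients identifies the homogeneous elements of $\mathcal B$ of degree $n$ with the families of local functions of $n$ modes that are symmetric in modes of equal type. If $X\in\mathcal B$ vanishes modulo $\mathfrak m^d$ on all test solutions, it has no terms of degree less than $d$.*

*Proof.* The top coefficient of a homogeneous element of degree $n$ is its polarization on the functions $y_ae^{-i\eta_ap_a^2t}$. On these, $D_t$ acts as multiplication by $-i\eta_ap_a^2$. This gives the first statement. For the second, apply it to the lowest-degree part of $X$. ∎

By (7) and Lemma 5, if all test solutions satisfy a vertex, then $\mathcal I$ is exactly the set of series vanishing on all test solutions. These solutions depend only on $S,\tilde S$. We conclude:

**(U)** *At most one vertex with given $S,\tilde S$ is satisfied by all test solutions.*

## 5. Linearizability gives conservation laws

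Consider a block equation $D_t\mathcal K=V_j(k)\mathcal K-\mathcal KV_l(-k)$. Its degree-zero part forces $\mathcal K^0=\operatorname{diag}(u(k),v(k))$. Up to terms of degree at least 2, its off-diagonal entries are
$$\begin{aligned}(D_t+4ik^2)\mathcal K_{12}&=\ell(k)z:=v(2kq_j+iq_{j,x})+u(2kq_l-iq_{l,x}),\\ (D_t-4ik^2)\mathcal K_{21}&=\tilde\ell(k)\tilde z:=u(2kr_j-ir_{j,x})+v(2kr_l+ir_{l,x}).\end{aligned} \tag{8}$$
On waves with $p=2k$ and arbitrary amplitudes $\gamma^\pm$, of types $1$ and $-1$ respectively, we have at $t=0$
$$\ell(k)z=4k(v\gamma_j^-+u\gamma_l^+),\qquad \tilde\ell(k)\tilde z=4k(u\gamma_j^-+v\gamma_l^+). \tag{9}$$

**Proposition 6.** *A linearizable vertex is paired, and $p^{2n}I\in\mathcal C$ for every $n\ge0$.*

*Proof.* For each $l$ choose $j=\pi(l)$ with $K^0_{jl}=\operatorname{diag}(u,v)\not\equiv0$, and let $\mathcal K=K_{jl}$. A test solution with one mode satisfies the vertex conditions. If $p=2k$, the left sides of (8) vanish on it. So the expressions (9) vanish on all modes.

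Since $\gamma_j^-$ is arbitrary, neither $u$ nor $v$ vanishes identically. Row $l$ of $S(2k)$ therefore has the single nonzero entry $-v/u$, in column $j$. For $\tilde S(2k)$ the entry is $-u/v$. As $S(p)S(-p)=I$, the map $\pi$ is an involution. Hence the vertex is paired.

Let $\Gamma=\sum_{n\ge1}\Gamma_nk^{-n}$ solve $\Gamma_x=r+2ik\Gamma-q\Gamma^2$. The standard identities for this series are
$$D_t\Gamma=V_{21}+(V_{22}-V_{11})\Gamma-V_{12}\Gamma^2,\qquad D_t(q\Gamma)=D_x\mathcal F, \tag{10}$$
with $\mathcal F=-iqr+V_{12}\Gamma$. The symbol of $q\Gamma$ is $i/(2k+p)$.

Work modulo $\mathcal I$, with series whose homogeneous parts are Laurent series in $1/k$. Write
$$\mathcal K\binom1{\Gamma_l(-k)}=\Delta\binom1{\Gamma'},\qquad\Delta=u+(\text{terms of positive degree}).$$
The block equation shows that $\Gamma'$ solves the first equation of (10) on edge $j$. Neither $\Gamma'$ nor $\Gamma_j$ has a term of degree zero. So the lowest-degree part $X$ of $\Gamma'-\Gamma_j$, taken in $\mathcal B$, satisfies $D_tX=4ik^2X$. Comparing highest powers of $k$ gives $X=0$. Thus $\Gamma'=\Gamma_j$.

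Differentiating the first component now gives
$$D_t\log(\Delta/u)=\mathcal F_j(k)-\mathcal F_l(-k).$$
Summing over $l$ shows that the odd part of $\sum_j\mathcal F_j(k)$ is a total $t$-derivative modulo $\mathcal I$. Hence the densities $q_j\Gamma_{j,2n+1}$ satisfy (4). Their symbol is a nonzero multiple of $p^{2n}I$. ∎

## 6. Conservation laws determine the vertex

**Proposition 7.** *Let $d\ge2$. Every test solution with at most $2d-1$ modes satisfies the vertex conditions in each of the following cases.*

1. *The vertex is irreducible and $\dim\mathcal C\ge2d$.*
2. *$p^{2n}I\in\mathcal C$ for all $n\ge0$.*
3. *$d=2$, the vertex is irreducible, $\mathcal N=\tilde{\mathcal N}=0$, $\dim\mathcal C\ge3$, and $\mathcal C$ contains a constant matrix $W\neq0$.*

*Proof.* **Step 1: a flux identity.** Take an $\mathfrak m$-valued solution that satisfies the vertex conditions. Suppose its coefficients are finite sums of exponentials in $x$, and that $t$ enters only through $\varepsilon_ae^{-i\eta_ap_a^2t}$, where
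$$\sum_a\eta_ap_a^2=0. \tag{11}$$
Then all top coefficients are independent of $t$. By (4), the top coefficient of each $J_j$ is independent of $x$, and their sum over $j$ is zero. In computing this sum we may therefore discard all terms with nonzero wave number.

Evaluate the bilinear parts on $q_j=e^{i\kappa x}$, $r_j=e^{-i\lambda x}$. The first equation of (4) shows that the bilinear part of $J_j$ is $\kappa+\lambda$ times that of $\rho_j$. For $\kappa=\lambda$ it equals $2\kappa m_j(\kappa)$.

**Step 2: two modes.** Let $q$ be $\varepsilon_1$ times a mode and $r$ be $\varepsilon_2$ times a mode, with the same $p$. Step 1 gives
$$\tilde S(p)^TM(p)S(p)=M(-p)\qquad(M\in\mathcal C). \tag{12}$$
So the coordinate subspace of edges with $m_j\equiv0$ is invariant under $S$. At an irreducible vertex, every nonzero $M\in\mathcal C$ is therefore generically invertible.

In cases 1 and 3, fix a nonzero $M^0\in\mathcal C$, with $M^0=W$ in case 3. Write $M=M^0F$ with $F=\operatorname{diag}(f_j)$. Equation (12) and its transpose give
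$$F(p)S(p)=S(p)F(-p),\qquad F(p)\tilde S(p)=\tilde S(p)F(-p). \tag{13}$$
By irreducibility, $f_j(p)=f_1(\pm p)$, with signs that can be chosen independently of $M$. In particular $M\mapsto f_1$ is injective. In case 2 the same statements hold on the span of the $p^{2n}I$, with $M^0=I$.

**Step 3: $2d$ modes.** By induction, assume the assertion for at most $2d-3$ modes. For one mode it holds by definition.

Take $d$ modes of each type, with $(p_a)$ a generic point of the irreducible quadric (11). Then the $p_a^2$ are distinct and all sums $\sum_a\pm p_a$ are nonzero. Put $\hat\varepsilon_a=\prod_{a'\ne a}\varepsilon_{a'}$. By induction and charge, on the test solution we have
$$E=\sum_{\eta_a=-1}\hat\varepsilon_aL(p_a)h_ae^{-ip_a^2t},\qquad \tilde E=\sum_{\eta_a=1}\hat\varepsilon_a\tilde L(p_a)h_ae^{ip_a^2t}.$$
Here $h_a\in\mathbb C^N$ is independent of the amplitude of mode $a$. The other $2d-1$ wave numbers are generic and unconstrained. By rationality, it suffices to prove that $h_a=0$.

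Subtract $\hat\varepsilon_ah_ae^{-i\eta_a(p_ax-p_a^2t)}$ from $q$ if $\eta_a=-1$, and from $r$ if $\eta_a=1$. No nonlinear term changes, because $\mathfrak m^{2d+1}=0$. We obtain an exact solution satisfying the vertex conditions.

Apply Step 1. Terms not involving a correction have nonzero wave number $\sum\pm p_a$. A correction contributes only through the bilinear flux, paired with mode $a$. Hence
$$\sum_aH_a(M)=0,\qquad H_a(M):=2p_ah_a^TM(p_a)\gamma_a^+.$$
By multilinearity we may take each $\gamma_a^-$ to be a coordinate vector, say the $l_a$-th. Then (13) gives
$$\sum_af_{l_a}(-p_a)H_a(M^0)=0. \tag{14}$$
It is enough to prove that $H_a(M^0)=0$ for all choices of the $l_a$. Indeed, the vectors $M^0(p_a)\gamma_a^+$ span $\mathbb C^N$ as $l_a$ varies.

**Step 4: cases 1 and 2.** Choose $2d$ symbols whose functions $f_1$ have distinct degrees $n_1,\dots,n_{2d}$ at infinity. Then (14) is a square linear system for the $H_a(M^0)$.

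Pick distinct positive numbers $x_a$ satisfying (11). Put $p_a=\pm\lambda x_a$, with signs such that $f_{l_a}(-p_a)=f_1(\lambda x_a)$. As $\lambda\to\infty$, the determinant of the system has leading coefficient a nonzero multiple of $\det(x_a^{n_i})$. This number is nonzero, since a nontrivial real combination of $2d$ monomials has fewer than $2d$ positive roots. So the determinant is generically nonzero on the quadric, and all $H_a(M^0)$ vanish.

**Step 5: case 3.** Let the types be $(1,1,-1,-1)$, so that $\Omega=p_4^2$ in (6). The function $e^{i\xi x}$ has the same Cauchy data at $0$ as
$$\sum_{s_4}\frac{\kappa_4+\xi}{2\kappa_4}e^{i\kappa_4x}.$$
Make this replacement in (6). Since the vertex is linear, the resulting free wave differs from $h_4e^{i(p_4x-p_4^2t)}$ by a mode. By (12), the two waves have the same flux pairing with mode 4. Computing this pairing gives $H_4(W)=-4\Theta$, where
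$$\Theta=\sum_j\sum_s\frac{W_{jj}\prod_{a=1}^4\gamma_{aj}^{s_a}}{\kappa_1+\kappa_2-\kappa_3-\kappa_4}.$$
The same computation for each $a$ gives $H_a(W)=4\eta_a\Theta$. So (14) becomes
$$\Theta\sum_a\eta_a\phi_a(p_a)=0,\qquad \phi_a(p):=f_{l_a}(-p).$$

Choose $M$ with $f_1\notin\operatorname{span}(1,p^2)$. Suppose the sum vanished identically on the quadric. Varying $p_1,p_2$ with $p_1^2+p_2^2$ fixed would give $\phi_1'(p_1)/p_1=\phi_2'(p_2)/p_2$ for independent $p_1,p_2$. Then $\phi_1\in\operatorname{span}(1,p^2)$, a contradiction. Hence $\Theta=0$. ∎

**Lemma 8.** *If all test solutions with three modes satisfy the vertex conditions, the vertex is paired.*

*Proof.* Fix $\gamma_1^-=\alpha$, $\gamma_2^-=\alpha'$ and $\gamma_3^-=\beta$. By (6), the equation $E=0$ says that
$$\sum_s\big(A(\Omega)+i\xi B(\Omega)\big)\frac{\gamma_1^{s_1}\circ\gamma_2^{s_2}\circ\gamma_3^{s_3}}{(\kappa_1-\kappa_3)(\kappa_2-\kappa_3)}$$
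equals a polynomial in the $p_a$ and $\gamma_a^\pm$, which comes from $\mathcal N$.

Multiply by $p_1-p_3$ and let $p_3\to p_1$. Then multiply by $p_2-p_1$ and let $p_2\to p_1=p$. The polynomial disappears, and only the terms with $s_1=s_2=s_3$ survive:
$$L(p)(\gamma_1^+\circ\gamma_2^+\circ\gamma_3^+)+L(-p)(\gamma_1^-\circ\gamma_2^-\circ\gamma_3^-)=0.$$
Equivalently,
$$(S\alpha)\circ(S\alpha')\circ(\tilde S\beta)=S(\alpha\circ\alpha'\circ\beta).$$

Take $\alpha,\alpha'$ to be distinct coordinate vectors and $\tilde S\beta=(1,\dots,1)^T$. This shows that the columns of $S$ have disjoint supports. So $S$ has exactly one nonzero entry $S_{jl}$ in each row and column.

Next take $\alpha=\alpha'$ to be the $l$-th coordinate vector. This gives $(\tilde S\beta)_j=\beta_l/S_{jl}$, that is, $\tilde S=S^{-T}$. By rationality the underlying permutation is independent of generic $p$. It is an involution because $S(p)S(-p)=I$. ∎

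## 7. Construction of the Darboux vertices

**Proposition 9.** *For each $S$ in (3) there is a linearizable vertex with scattering matrices $S,S^{-T}$ that is satisfied by all test solutions.*

*Proof.* Put $(j,l)=(1,N)$ and write $S_{lj}(2k)=-v(k)/u(k)$ with $u,v$ coprime polynomials. Define $\ell,\tilde\ell$ by (8).

**Step 1: the linear part.** Write $\ell(k)=\ell_0(4k^2)+k\ell_1(4k^2)$. Let the rows of $P$ be those of $\ell_0,\ell_1$ that are not identically zero. We check (V3).

Let $N=2$. For $k\ne0$ the vectors $(2k,i)$ and $(-2k,i)$ are independent. Since $u,v$ have no common zero, $\ell(k)$ and $\ell(-k)$ are independent. At $k=0$, the row $\ell(0)$ is nonzero and involves only $q_x$, whereas $\ell'(0)$ has nonzero $q$-part $(2v(0),2u(0))$. So $P$ has rank 2 everywhere.

Let $N=1$. Then $\ell=(2k(u+v),\,i(v-u))$ is nonzero for $k\ne0$. Coprimality and $S(p)S(-p)=1$ give $v(k)=\pm u(-k)$ and $u(0)\ne0$. For the plus sign, $\ell$ is odd and $\ell'(0)\ne0$. For the minus sign, $\ell$ is even and $\ell(0)\ne0$. So $P$ is a single row that never vanishes.

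Apply (9) at $\pm k$. For generic $p$, the equation $P(p^2)z=0$ is then equivalent to $\gamma^+=S(p)\gamma^-$. So (V2) holds and the scattering matrix is $S$. The same construction with $\tilde\ell$ gives $\tilde P$, with $\tilde S=S^{-T}$. Define $Y,\tilde Y,\mathcal B$ as in Section 4.

**Step 2: a Darboux matrix for each test solution.** At $x=0$ set
$$\mathcal K=\Psi_j(k)\operatorname{diag}(u,v)\Psi_l(-k)^{-1}=G_j(k)\operatorname{diag}(u,v)G_l(-k)^{-1}.$$
Then
$$\mathcal K_t=V_j(k)\mathcal K-\mathcal KV_l(-k),\qquad\det\mathcal K=uv. \tag{15}$$
Put $c=c_{asj}$ and $c'=c_{a,-s,l}$. By (5), near $k_{as}$ the matrix $\mathcal K$ equals, up to holomorphic factors on both sides,
$$\Big(I+\frac{c\,\mathsf e_a}{k-k_{as}}\Big)\operatorname{diag}(u,v)\Big(I+\frac{c'\mathsf e_a}{k-k_{as}}\Big).$$
The pole is at most simple. Its residue is $(cv+c'u)\mathsf e_a$ if $\eta_a=1$, and $(cu+c'v)\mathsf e_a$ if $\eta_a=-1$. In the first case $c'=S_{lj}(2k_{as})c$, and in the second $c'=\tilde S_{lj}(2k_{as})c$. So the residue vanishes.

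Hence $\mathcal K$ is polynomial in $k$. Moreover $\mathcal K-\operatorname{diag}(u,v)$ has $k$-degree less than $\max(\deg u,\deg v)$.

**Step 3: locality.** We construct $Z,\tilde Z\in\mathcal B^{2N}$ and a matrix $\mathbf K$ over $\mathcal B[k]$ that equal $z,\tilde z,\mathcal K$ on every test solution. The matrix $\mathbf K$ will obey the same bound on the $k$-degree.

Suppose the terms of degree less than $d$ have been chosen, with equality modulo $\mathfrak m^d$. For $d=1$, take $Z=\tilde Z=0$ and $\mathbf K=\operatorname{diag}(u,v)$. On a test solution with $d$ modes, write the top coefficients of $z-Z$, $\tilde z-\tilde Z$ and $\mathcal K-\mathbf K$ as $e^{-i\Omega t}$ times $\zeta$, $\tilde\zeta$ and $X(k)$. Here $\Omega=\sum\eta_ap_a^2$.

Substitute $Z,\tilde Z,\mathbf K$ into (15) and into the identities $Y(iD_t)z=y$ and $\tilde Y(-iD_t)\tilde z=\tilde y$. The errors have entries in $\mathcal B[k]$ and vanish modulo $\mathfrak m^d$ on all test solutions. By Lemma 5 they have no terms of degree less than $d$, so their top coefficients are local. Subtracting the exact identities shows that the following are local, coefficientwise in $k$:
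$$Y(\Omega)\zeta,\qquad\tilde Y(-\Omega)\tilde\zeta,\qquad vX_{11}+uX_{22},$$
$$i(4k^2-\Omega)X_{12}-\ell(k)\zeta,\qquad -i(4k^2+\Omega)X_{21}-\tilde\ell(k)\tilde\zeta.$$

Division by $4k^2\mp\Omega$ preserves locality of quotient and remainder. The remainder of the fourth expression shows that $P(\Omega)\zeta$ is local. Since $\binom PY$ has a polynomial inverse, $\zeta$ is local. Taking the quotient then shows that $X_{12}$ is local. The same argument applies to $\tilde\zeta$ and $X_{21}$.

Suppose $\deg u\ge\deg v$; the other case is symmetric. Then $\deg X_{11}<\deg u$, and $v$ is invertible modulo $u$. So $X_{11}$ is obtained from $vX_{11}+uX_{22}$ by a fixed linear map. Thus $X_{11}$ is local, and hence so is $X_{22}$.

All these functions are symmetric in modes of equal type. By Lemma 5 they define the required terms of degree $d$, which completes the induction.

**Step 4: the vertex.** Put $\mathcal N=P(iD_t)Z$ and $\tilde{\mathcal N}=\tilde P(-iD_t)\tilde Z$. They have charges $\pm1$. They have no linear terms, because modes satisfy the linear conditions. So they define a vertex, and all test solutions satisfy it.

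By Lemma 5, the errors in Step 3 now vanish identically. In particular $Y(iD_t)(z-Z)=0$, while $P(iD_t)(z-Z)=E$. Hence $z\equiv Z$ modulo $\mathcal I$, and likewise $\tilde z\equiv\tilde Z$. So $\mathbf K$ satisfies (15) modulo $\mathcal I$.

If $N=1$, take $K=\mathbf K$. If $N=2$, take $K_{12}=\mathbf K(k)$, $K_{21}=\operatorname{adj}\mathbf K(-k)$ and zero diagonal blocks. The equation for $K_{21}$ follows from (15) because $V$ is traceless. ∎

## 8. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* By Proposition 6 and case 2 of Proposition 7, a linearizable vertex is paired and is satisfied by all test solutions. Take the direct sum of the vertices from Proposition 9 over the orbits of $\pi$. It has the same scattering matrices and is also satisfied by all test solutions. By (U) the two vertices coincide. Together with Proposition 9, this proves (a) and (b).

Part (d) follows from case 1 of Proposition 7 with $d=2$, and Lemma 8.

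In (c), one direction is Proposition 6. Conversely, let $\dim\mathcal C=\infty$. The vertex is paired by (d), and all test solutions satisfy it by Proposition 7. By (U) it is a Darboux vertex. ∎

*Proof of Theorem 3.* (a) Suppose the vertex is paired, as it is when linearizable. The space
$$\ker P=\{((S+I)\alpha,\ ip(S-I)\alpha):\alpha\in\mathbb C^N\}$$
is independent of $p$ and splits along the orbits of $\pi$. The same holds for $\ker\tilde P$.

On a fixed edge we obtain a Robin condition for $q$. The relation $\tilde S=1/S$ gives the same condition for $r$.

On a pair $\{j,l\}$, the vectors $(1,\tau(p),-ip,ip\tau(p))$ lie in a fixed plane. So the functions $1,p,\tau,p\tau$ span a space of dimension 2. Then $\tau$ and $p\tau$ are both affine, so $\tau$ is a constant $c$. With $\tilde S=S^{-T}$, this is the transparent join.

Conversely, direct substitution verifies (2) with $K_{jj}=\operatorname{diag}(\lambda_0+2ik\lambda_1,\lambda_0-2ik\lambda_1)$ for an end. For a join, use $K_{jl}=\operatorname{diag}(1,-c)$ and $K_{lj}=\operatorname{diag}(1,-1/c)$.

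(b) Put $q=\psi$ and $r=g_e\bar\psi$. Self-adjoint conditions satisfy (V2) and (V3), and $S(p)$ is unitary for real $p\ne0$ [20]. At each vertex, mass and energy have symbols $W=\operatorname{diag}(1/g_j)$ and $p^2W$.

Suppose $\dim\mathcal C\ge3$ at a vertex. By case 3 of Proposition 7 and Lemma 8, the vertex is paired. By the proof of (a), it is a Robin end or a transparent join. For a join, unitarity gives $|c|=1$, and $r=g\bar q$ then gives $g_l=g_j$.

At any other vertex, therefore, $\mathcal C=\operatorname{span}(W,p^2W)$. Suppose the graph has such a vertex, and take any conservation law. Subtract a combination of mass and energy so that its symbol vanishes at that vertex. By (12) and irreducibility, a symbol vanishing on one edge at a vertex vanishes on all edges there. By connectedness it vanishes everywhere. Lemma 4 shows that the remaining densities are total derivatives.

If there is no such vertex, then every vertex admits all the symbols $p^{2n}I$, by (a) and Proposition 6. These symbols are unchanged when an edge is reversed. By Lemma 4, the densities at the two ends of an edge agree up to total derivatives. They therefore give infinitely many conservation laws on the graph. ∎

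## References

1. V. Caudrelier, *Interplay between the inverse scattering method and Fokas's unified transform with an application*, Stud. Appl. Math. 140 (2018); arXiv:1704.05306.
2. V. Caudrelier, *On the inverse scattering method for integrable PDEs on a star graph*, Comm. Math. Phys. 338 (2015); arXiv:1409.5277.
3. E. K. Sklyanin, *Boundary conditions for integrable equations*, Funct. Anal. Appl. 21 (1987).
4. I. T. Habibullin, *The Bäcklund transformation and integrable initial boundary value problems*, Math. Notes 49 (1991).
5. A. S. Fokas, A. R. Its, L.-Y. Sung, *The nonlinear Schrödinger equation on the half-line*, Nonlinearity 18 (2005).
6. C. Zhang, *On an inverse scattering transform for the nonlinear Schrödinger equation on the half-line*, arXiv:2106.02336.
7. V. Caudrelier, N. Crampé, C. Mbala Dibaya, *Nonlinear mirror image method for nonlinear Schrödinger equation: absorption/emission of one soliton by a boundary*, arXiv:2107.02747.
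8. V. Caudrelier, N. Crampé, E. Ragoucy, C. Zhang, *Nonlinear Schrödinger equation on the half-line without a conserved number of solitons*, arXiv:2206.13978.
9. E. Corrigan, C. Zambon, *Jump-defects in the nonlinear Schrödinger model and other non-relativistic field theories*, Nonlinearity 19 (2006).
10. V. Caudrelier, *On a systematic approach to defects in classical integrable field theories*, arXiv:0704.2326.
11. K. T. Gruner, *Soliton solutions of the nonlinear Schrödinger equation with defect conditions*, arXiv:1908.05101.
12. Z. Sobirov, D. Matrasulov, K. Sabirov, S. Sawada, K. Nakamura, *Integrable nonlinear Schrödinger equation on simple networks: connection formula at vertices*, Phys. Rev. E 81 (2010), 066602.
13. E. Corrigan, C. Zambon, *Integrable defects at junctions within a network*, arXiv:2006.14447.
14. G. Delfino, G. Mussardo, P. Simonetti, *Scattering theory and correlation functions in statistical models with a line of defect*, Nucl. Phys. B 432 (1994).
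15. O. Castro-Alvaredo, A. Fring, F. Göhmann, *On the absence of simultaneous reflection and transmission in integrable impurity systems*, arXiv:hep-th/0201142.
16. V. E. Zakharov, E. I. Schulman, *Degenerative dispersion laws, motion invariants and kinetic equations*, Physica D 1 (1980).
17. X. Zhou, *Direct and inverse scattering transforms with arbitrary spectral singularities*, Comm. Pure Appl. Math. 42 (1989).
18. D. Bilman, P. D. Miller, *A robust inverse scattering transform for the focusing nonlinear Schrödinger equation*, arXiv:1710.06568.
19. L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.
20. V. Kostrykin, R. Schrader, *Kirchhoff's rule for quantum wires*, J. Phys. A 32 (1999).
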